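# Optimal distribution-free novelty detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ reference inliers, conformal methods detect outliers among $m$ test points with finite-sample control of the false discovery rate (FDR) at level $\alpha$. This paper studies how much power such a guarantee permits when outliers form a small fraction $\pi$ of the test set. First, whenever the posterior outlier probabilities can be estimated consistently, one procedure is asymptotically as powerful as every procedure valid under exchangeability, including those designed with knowledge of the true distributions. This holds at every signal strength and every $n$. Second, when the outliers can be identified, the optimal power is asymptotically $\min\{1,e\alpha n\pi\}$ for $n\pi\ge1$. The reference size required is therefore the maximum, and not the sum, of the size needed for learning and $1/(e\alpha\pi)$. A cross-validation wrapper around an arbitrary detector attains this limit. In an explicit example, existing full conformal procedures need at least $e$ times as much reference data, and sample splitting needs at least $1+e$ times as much.

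## 1 Introduction

In novelty detection, an analyst holds a sample of known inliers and must decide which of many new observations come from some other distribution. Examples include screening transactions for fraud and screening prompts for attacks on a language model. Flagged units are costly to inspect, which motivates FDR control. Verified inliers are often costly too, so the reference sample may be small.

That sample has two jobs: it trains a detector, and it certifies the detector's output. Bates et al. (2023) and Marandon et al. (2024) divide the sample between the two. Lee, Popov and Ren (2025) use all of it for both, through full conformal e-values, and report large empirical gains when reference data are scarce. Their theorems concern validity, and leave two questions open.

**What is the best possible power?** The Benjamini–Hochberg (BH) procedure and its e-value version are particular ways to control the FDR. Other valid procedures might discover much more.

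**What does learning cost?** Reference points used for training might be worth less for certification, and a detector tailored to a model might lose power when it is made valid for all distributions.

### 1.1 Preview of our contributions

We answer both questions when outliers are a small fraction of the test set but large in number.

**Learning is free.** Any consistent estimator of the posterior outlier probabilities can be turned into a valid procedure that is asymptotically uniformly most powerful, with no additional data (Theorem 1).

**The exact cost of certification.** No distribution-free procedure has power above $e\alpha n\pi/(1-\pi)$ when $n\pi\geq1$ (Theorem 2). For identifiable outliers this bound is asymptotically attained (Theorem 4), which gives the reference sample complexity (Corollary 1).

**Certification by cross-validation.** The attaining procedure leaves out several folds at a time and keeps the test points flagged in every run. Its validity rests on a new finite-sample inequality that holds for any detector (Theorem 3).

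| Method | Finite-sample FDR control | Reference points needed to certify all outliers | Same points used for training |
|---|---|---|---|
| Split conformal, AdaDetect | yes | $1/(\alpha\pi)$ | not with their labels |
| Lee, Popov and Ren (2025) | yes | $1/(\alpha\pi)$ | yes |
| **This work** | yes | $1/(e\alpha\pi)$, optimal | yes |

*Table 1. First-order requirements for small $\alpha$ and $\pi$.*

Section 2 fixes the setting. Section 3 gives the optimality results, Section 4 the cross-validation procedure, and Section 5 a comparison. All proofs are in the appendix.

## 2 Preliminaries

### 2.1 Problem setup

The reference points are $Z_1,\dots,Z_n$ and the test points are $Z_{n+1},\dots,Z_{n+m}$. Let $\mathcal H_0\subseteq[m]$ index the test inliers and $\mathcal H_1$ the outliers, with $m_0=|\mathcal H_0|$ and $k=|\mathcal H_1|$. A *procedure*, or *detector*, is a possibly randomized map from the data to a set $\mathcal R\subseteq[m]$. We write

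$$
\mathrm{FDP}=\frac{|\mathcal R\cap\mathcal H_0|}{|\mathcal R|\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}],\qquad \mathrm{Power}=\mathbb E\,\frac{|\mathcal R\cap\mathcal H_1|}{k\vee1}.
$$

A procedure is *distribution-free* at level $\alpha\in(0,1)$ if $\mathrm{FDR}\le\alpha$ whenever the observations are independent and the reference points and inliers share one law. It is *exchangeably valid* if $\mathrm{FDR}\le\alpha$ for every $\mathcal H_0$ and every joint law such that

$$
(Z_1,\dots,Z_{n+m})\text{ is invariant in law under permutations of }[n]\cup(n+\mathcal H_0).\tag{1}
$$

The second property implies the first. All procedures constructed here have the second.

Power is evaluated in the *two-group model* $(P,Q)$, where $P\neq Q$. The reference points are i.i.d. from $P$. Each test point is independently an outlier from $Q$ with probability $\pi$, and otherwise an inlier from $P$. Put

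$$
G=(1-\pi)P+\pi Q,\qquad u=\pi\,\frac{dQ}{dG}\in[0,1].
$$

Thus $u(z)$ is the posterior probability that a test point at $z$ is an outlier. The sample space is arbitrary. Our procedures use $\pi$ as a tuning parameter, and their validity does not depend on it being correct.

### 2.2 Conformal novelty detection

Split conformal detection (Bates et al., 2023) fits a score on one part of the reference sample. It ranks each test score among the remaining $n_2$ reference scores and applies BH. AdaDetect (Marandon et al., 2024) also lets the score depend on the unordered pool of calibration and test points.

The $K$-FC procedures of Lee, Popov and Ren (2025) take $n_2=n$. They train symmetrically in the reference sample and a block of test points, and apply e-BH (Wang and Ramdas, 2022), optionally with boosting (Lee and Ren, 2024).

All these methods are exchangeably valid. Without a null proportion correction, their p-values are at least $1/(n_2+1)$ and their e-values are at most $n_2+1$. Hence

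$$
\mathcal R\ne\varnothing\quad\Longrightarrow\quad|\mathcal R|\ge\frac{m}{\alpha(n_2+1)}.\tag{2}
$$

### 2.3 Additional related literature

The closest work is Mary and Roquain (2022), who take the score as given. With $k$ detectable outliers, they locate the power boundary of BH at $n\asymp m/(\alpha k)$, and their simulations suggest the constant one. They also prove that for $n\lesssim m$ no procedure can mimic oracle BH in general. We allow the score to be learned and find that the sharp constant over all procedures is $1/e$.

Marandon et al. (2024) compare AdaDetect with a likelihood ratio oracle, up to remainder terms. Our benchmark is the best valid procedure at the same $n$, which remains meaningful when that oracle is out of reach. For a single prediction, optimality under exchangeability is studied by Hoff (2023) and Tibshirani, Barber and Ramdas (2026).

Several ingredients are borrowed.

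- We pass from an e-value for the null set to FDR control by the e-closure principle (Xu et al., 2025), randomized as in Xu and Ramdas (2023). Ramdas (2026) applies e-closure to split conformal BH.
- Comparing two points through a fit that omits both comes from the analysis of jackknife+ and CV+ (Barber et al., 2021). We compare sets of points.
- Our lower bound uses the familiar non-identifiability of mixtures (see Blanchard, Lee and Scott, 2010).
- A factor $e$ from maximizing $q(1-q)^n$ appears in Vovk (2025), as the gain for one prediction from assuming i.i.d. data instead of exchangeability. Here the gain is available under exchangeability alone.

## 3 Optimal power

### 3.1 Adapting to the unknown distributions

Let $\mathrm{Pow}^*(P,Q)$ be the supremum of the power at $(P,Q)$ over all exchangeably valid level-$\alpha$ procedures. The supremum allows a different procedure for each pair.

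An *estimator* maps the data to $(\hat u_1,\dots,\hat u_m)\in[0,1]^m$. Call it *$c$-accurate at $(P,Q)$* if

$$
\mathbb P\Big(\sum_{j=1}^m|\hat u_j-u(Z_{n+j})|>cm\pi\Big)\le c.
$$

It may use all the data, know which points are reference points, and behave arbitrarily at other distributions.

**Theorem 1.** *For all $\alpha,\eta\in(0,1)$ there is $c>0$ with the following property. Let $\pi\le c$, $m\pi\ge1/c$ and $n\geq1$. For every estimator $A$ there is an exchangeably valid level-$\alpha$ procedure $\mathcal R_A$, using the same data, such that*

$$
\mathrm{Power}(\mathcal R_A)\ge\mathrm{Pow}^*(P,Q)-\eta
$$

*at every $(P,Q)$ where $A$ is $c$-accurate.*

The constant $c$ does not depend on $n$, the sample space or the estimator. So over any model with a uniformly consistent estimator, an asymptotically uniformly most powerful procedure exists.

The proof hides up to $O(1/\pi)$ reference points among the test points. It then looks for a vector of outlier probabilities that $A$ reproduces when the hidden labels are redrawn according to that vector. The true vector has this property, and any two vectors with it are close. This recovers $u$ without using the hidden labels, which remain available for certification.

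### 3.2 A limit for all procedures

Define

$$
\psi(\lambda)=\begin{cases}e^\lambda,&0\le\lambda\le1,\\ e\lambda,&\lambda\ge1,\end{cases}\qquad\qquad p^*=\min\{1,\alpha\psi(n\pi)\}.
$$

**Theorem 2.** *For all $n,m\geq1$ and $\pi\in(0,1)$, every distribution-free level-$\alpha$ procedure satisfies, at every $(P,Q)$,*

$$
\mathrm{Power}\le\mathbb P(\mathcal R\neq\varnothing)\le\frac{\alpha\psi(n\pi)}{1-\pi}.
$$

The next section shows that $p^*$ is attained when the outliers can be identified. Unlike Theorem 1, whose construction is an exhaustive search, it gives a simple algorithm and remains sharp as $\alpha\to0$.

## 4 Certification by cross-validation

### 4.1 The procedure

A *flagging rule* $f$ takes a training list and a query list, and flags some of the query entries. It may be randomized. We require only that reordering the query list leave the law of the set of flagged entries unchanged. Shuffling the query list first enforces this for any rule.

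Fix integers $M\ge1$, $B\ge2M$ and $h\ge1$ with $N=Bh\le n$. Fix also nonincreasing functions $\varphi_0,\dots,\varphi_M:\{0,1,\dots\}\to[0,\infty)$ such that

$$
\sum_{l=0}^{M\wedge s}\binom sl\varphi_l(s-l)\le1\qquad\text{for all integers }s\ge0.\tag{3}
$$

The default choice is $\varphi_l(x)=\mathbf 1\{x=0\}$.

> **Algorithm 1.**
> 1. Divide $[N]$ into $B$ folds of size $h$. Let $\mathcal U$ be the family of unions of $2M$ distinct folds.
> 2. For each $U\in\mathcal U$, run $f$ with fresh randomness. Train on the reference points outside $U$, and query those in $U$ together with all test points. Let $F_U\subseteq[n+m]$ be the flagged indices.
> 3. Set $S=\{j\in[m]:n+j\in F_U\text{ for all }U\}$, $K=|S|$ and $X=\big|\bigcup_U(F_U\cap U)\big|$. If $K=0$, return $\varnothing$.
> 4. With $1/0=\infty$, compute
> $$\hat\alpha=\max_{1\le v\le K}\ \frac vK\left\{\sum_{l=0}^{M\wedge v}\varphi_l(X)\binom Nl\frac{\binom vl}{\binom{m-K+v}l}\right\}^{-1}.$$
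> 5. Take $\xi=1$, or $\xi$ independent and uniform on $(0,1)$. Return $S$ if $\xi\hat\alpha\le\alpha$, and $\varnothing$ otherwise.

**Theorem 3.** *Assume (1), and let $V=|S\cap\mathcal H_0|$. For every flagging rule,*

$$
\mathbb E\left[\sum_{l=0}^{M\wedge m_0}\varphi_l(X)\binom Nl\frac{\binom Vl}{\binom{m_0}l}\right]\le1.\tag{4}
$$

*Consequently, Algorithm 1 is exchangeably valid at level $\alpha$.*

Each run holds out only $2Mh$ points, yet (4) involves all $N$, and no stability assumption is made.

**Remark 1 (The role of $M$).** With $M=1$, $\varphi_0=0$ and $\varphi_1(x)=1/(1+x)$, we get $\hat\alpha=m(1+X)/(NK)$. This is essentially the usual conformal FDP estimate. With the default choice and $X=0$, the sum in (4) approximates the degree-$M$ Taylor polynomial of $\exp(NV/m_0)$. The inequality $e^y\ge ey$ then yields the factor $e$.

**Remark 2 (Small samples).** Take $N=n=150$, $m=200$, $M=2$ and the default $\varphi_l$. Suppose ten test points are flagged in every run and no held-out point is flagged. Then $\hat\alpha\approx0.063$, so all ten are reported at level $0.1$ with $\xi=1$. By (2), the methods of Section 2.2 cannot report a nonempty set of fewer than fourteen points.

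### 4.2 Attaining the limit

**Theorem 4.** *For every $\eta\in(0,1)$ there is $C$, depending only on $\eta$, such that the following hold for all $\alpha\in(0,1)$, $n\geq1$ and $\pi\le1/C$.*

*(a) Suppose $\alpha m\pi\ge C$, and let $A$ be any detector for sample sizes $(n,m)$. There is an exchangeably valid level-$\alpha$ procedure, calling $A$ at most $(2/\alpha)^C$ times, whose power is at least $(1-\eta)p^*$ at every $(P,Q)$ where*

$$
\mathbb P\big(|A\,\triangle\,\mathcal H_1|>\varepsilon m\pi\big)\le\varepsilon,\qquad\varepsilon=(\alpha/2)^C.
$$

*(b) Suppose $\alpha^2m\pi\ge C$, and let $A$ be any detector for sizes $(n_0,m)$, where $n\ge(1+\eta)n_0$. There is an exchangeably valid level-$\alpha$ procedure, calling $A$ at most $C$ times, whose power is at least $(1-\eta)p^*$ at every $(P,Q)$ where*

$$
\mathbb P\big(|A\cap\mathcal H_0|>\alpha m\pi/C\ \text{ or }\ |\mathcal H_1\setminus A|>m\pi/C\big)\le1/C.
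$$

Part (a) uses no extra reference point. Part (b) uses an arbitrarily small extra fraction, and in return asks less of the detector and needs a bounded number of fits. In both parts the procedure is Algorithm 1, unless $n\pi$ is so small that ignoring the data is nearly optimal.

Now let $\mathcal M$ be any family of pairs $(P,Q)$. Let $n_{\rm model}(\alpha,\beta)$ be the least $n$ at which some detector has FDR at most $\alpha$ and power at least $1-\beta$ throughout $\mathcal M$. Define $n_{\rm free}(\alpha,\beta)$ in the same way, with the detector also required to be distribution-free.

**Corollary 1.** *For every $\eta\in(0,1/8]$ there is $c>0$ such that, for every $\mathcal M$, whenever $\alpha\le1/4$, $\pi\le c$ and $\alpha^2m\pi\ge1/c$,*

$$
\max\Big\{n_{\rm model}(\alpha,\eta),\frac{1-2\eta}{e\alpha\pi}\Big\}\le n_{\rm free}(\alpha,\eta)\le\Big\lceil(1+\eta)\max\Big\{n_{\rm model}(c\alpha,c),\frac1{e\alpha\pi}\Big\}\Big\rceil.
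$$

The two sides agree to first order whenever constant-factor changes in the error targets leave $n_{\rm model}$ unchanged to first order.

## 5 A worked comparison

Consider finding one new category. The sample space is $[d]$, $Q$ is a point mass at an unknown $s$, and $P$ is uniform on the other values. Take

$$
\pi=1/d,\qquad m=d^2,\qquad\alpha=\frac1{e\log d},\qquad n=\lceil x\,d\log d\rceil,
$$

with $x>0$ fixed and $d\to\infty$. Power refers to the worst case over $s$.

**Proposition 1.**

1. *If $x>1$, Algorithm 1 attains power tending to one. If $x<1$, every distribution-free procedure has power at most $x+o(1)$.*
2. *If $x<e$, every distribution-free procedure obeying (2) with $n_2\le n$ has power tending to zero. This includes $K$-FC for every $K$ and every score.*
3. *If $x<1+e$, split conformal detection and AdaDetect have power tending to zero, for every split size and every learning algorithm.*

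## 6 Discussion

For sparse outliers, a reference sample that suffices for consistent learning can also be used in full for certification, and the optimal certificate is stronger than the one BH provides. Three questions remain.

**Overlapping distributions.** Theorem 1 covers every signal strength. However, its procedure solves an exponentially large linear program, and its constant $c$ is exponentially small in a power of $1/(\alpha\eta)$. We have a formula and a simple algorithm only for identifiable outliers.

**Dense or very few outliers.** Theorems 2 and 3 hold at all sample sizes. The attainment results require small $\pi$ and large $m\pi$.

**Distribution shift.** Lee, Popov and Ren also treat a known shift between reference and test inliers. We do not know the optimal power in that setting.

## A Technical proofs

### A.1 Proof of Theorem 1

Set

$$
\gamma=\frac{\alpha\eta}{14},\qquad\Lambda=\frac4{\gamma^4},\qquad\kappa=\tfrac12e^{-16(\Lambda+1)},\qquad N=\min\{n,\lceil\Lambda/\pi\rceil\}.
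$$

Here $o(1)$ means tending to zero with $c$, uniformly in $n,m,\pi,A,P,Q$. Note that $N\pi\le\Lambda+1$ and $N/m=o(1)$.

Since $\mathbb E|k/(m\pi)-1|\le(m\pi)^{-1/2}$, the power of any procedure differs by $o(1)$ from its *normalized power* $\mathbb E|\mathcal R\cap\mathcal H_1|/(m\pi)$. We work with the latter.

**Step 1: feasible rules.** Shuffle the first $N$ reference points and all test points uniformly into a list $w=(w_1,\dots,w_{N+m})$. Let $T$ be the set of positions of the reference points, and let $D$ denote the other $n-N$ reference points.

A *rule* $\rho$ assigns to each $N$-subset $T$ of $[N+m]$ a distribution on sets $R\subseteq T^c$. Call it *feasible* if, for every $\mathcal N\subseteq[N+m]$ with $|\mathcal N|\ge N$,

$$
\mathbb E\,\frac{|R\cap\mathcal N|}{|R|\vee1}\le\alpha\quad\text{when $T$ is a uniform $N$-subset of $\mathcal N$.}
$$

The feasible rules form a nonempty compact polytope.

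Take $\mathcal N$ to be the positions of the reference points and inliers. Under (1), $T$ is a uniform $N$-subset of $\mathcal N$ given $(D,w,\mathcal N)$. Hence applying any feasible rule chosen as a function of $(D,w)$ is exchangeably valid.

**Step 2: the value of a rule.** Let $\mathcal V=\{v\in[0,1]^{N+m}:\sum_iv_i\le2m\pi\}$. Let $\nu$ be the uniform law on $N$-subsets of $[N+m]$. Put $a_v(T)=\prod_{i\in T}(1-v_i)$, and let $\mu_v$ be the probability law proportional to $a_v\nu$. Define

$$
\mathrm{Val}(\rho,v)=\frac1{m\pi}\,\mathbb E_{T\sim\mu_v,\,R\sim\rho(T)}\sum_{i\in R}v_i.
$$

In the two-group model write $u_i=u(w_i)$. Since $dP/dG=(1-u)/(1-\pi)$, the law of $T$ given $(D,w)$ is $\mu_u$. Given also $T$, the positions $i\notin T$ are outliers independently with probabilities $u_i$. So a rule $\rho$ chosen from $(D,w)$ has normalized power $\mathbb E\,\mathrm{Val}(\rho,u)$.

For $v,v'\in\mathcal V$, the quantity $\mathbb E_\nu[a_va_{v'}]$ is the probability that $T$ avoids an independent random set of expected size at most $4m\pi$. That set has size at most $8m\pi$ with probability at least $1/2$. Drawing $T$ one element at a time gives, for $\pi\le1/16$,

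$$
\mathbb E_\nu[a_va_{v'}]\ge\tfrac12(1-8\pi)^N\ge\kappa.\tag{5}
$$

In particular $\mathbb E_\nu a_v\geq\kappa$. Also $|a_v(T)-a_{v'}(T)|\le\sum_{i\in T}|v_i-v_i'|$. It follows that

$$
\|\mu_v-\mu_{v'}\|_1\le\frac{2N}{\kappa m}\|v-v'\|_1,\qquad|\mathrm{Val}(\rho,v)-\mathrm{Val}(\rho,v')|\le\Big(1+\frac{4N\pi}\kappa\Big)\frac{\|v-v'\|_1}{m\pi}.\tag{6}
$$

**Step 3: estimating $u$ without seeing $T$.** For any $N$-subset $T'$, let $A(T')$ be the output of $A$ with reference sample $(D,w_{T'})$ and the rest of $w$ as test sample. Call $v\in\mathcal V$ *self-consistent* if its coordinates are multiples of $1/(N+m)$ and

$$
\mathbb P_{T'\sim\mu_v}\Big(\sum_{i\notin T'}|A(T')_i-v_i|>cm\pi+1\Big)\le\kappa/4.\tag{7}
$$

This probability includes the randomness of $A$, and depends on the data only through $(D,w)$.

Let $\hat v$ be the first self-consistent vector in a fixed ordering. The procedure $\mathcal R_A$ applies a feasible rule maximizing $\mathrm{Val}(\cdot,\hat v)$. If there is no self-consistent vector, it rejects nothing. It is valid by Step 1.

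*Any two self-consistent vectors $v,v'$ are close.* The measure $a_va_{v'}\nu$ is dominated by both $\mu_v$ and $\mu_{v'}$, and has mass at least $\kappa$ by (5). Under its product with the law of $A$'s random seed, the events in (7) for $v$ and for $v'$ each have mass at most $\kappa/4$. So does the event $\sum_{i\in T'}(v_i+v_i')>\log(4/\kappa)$, on which $a_va_{v'}\le\kappa/4$. Some outcome avoids all three events, so

$$
\|v-v'\|_1\le2(cm\pi+1)+\log(4/\kappa)=o(m\pi).\tag{8}
$$

*The rounded truth is usually self-consistent.* The sum $\sum_iu_i$ has mean between $m\pi$ and $m\pi+N\pi/(1-\pi)$, and variance at most its mean. So $u\in\mathcal V$ with probability $1-o(1)$.

By accuracy and Markov's inequality, with probability at least $1-8c/\kappa$ the pair $(D,w)$ satisfies

$$
\mathbb P_{T'\sim\mu_u}\Big(\sum_{i\notin T'}|A(T')_i-u_i|>cm\pi\Big)\le\kappa/8.
$$

Round $u$ down to the grid, obtaining $\bar u$ with $\|u-\bar u\|_1\le1$. On these two events, (6) gives $\|\mu_u-\mu_{\bar u}\|_1=o(1)$, so $\bar u$ is self-consistent.

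Thus $\|\hat v-u\|_1=o(m\pi)$ with probability $1-o(1)$, by (8). Moreover, $\mathrm{Val}(\rho,u)\le\sum_iu_i/(m\pi)$, which has bounded second moment. Applying (6) to the chosen rule and to an optimal one gives

$$
\mathrm{Power}(\mathcal R_A)\ge\mathbb E\max_{\rho\text{ feasible}}\mathrm{Val}(\rho,u)-o(1).\tag{9}
$$

Let $\Phi$ be any exchangeably valid procedure. By (9), it suffices to find feasible rules, depending on $(w,P,Q)$, with normalized power at least $\mathrm{Power}(\Phi)-\eta/2-o(1)$.

**Step 4: the case $N=n$.** Use the rule that runs $\Phi$ on $w_T$ and $w_{T^c}$, each in uniformly random order. It has the same power as $\Phi$.

To check feasibility, fix $w$ and $\mathcal N$, and condition on where the entries outside $\mathcal N$ land in the test list. The entries of $\mathcal N$ are then arranged uniformly over all other positions. So (1) holds, and the validity of $\Phi$ gives the required bound.

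**Step 5: the case $N<n$.** Now $N\pi\ge\Lambda$. Simulate an independent labeled data set from the two-group model and run $\Phi$ on it. Let $K$ be its number of rejections and $\phi$ its FDP, so that $\mathbb E\phi\le\alpha$.

Let $\Gamma$ consist of the $K$ positions of $w$ with the largest $u_i$, with ties broken by index, and put $x=NK/(N+m)$. If

$$
K\ge\gamma m\pi\quad\text{and}\quad|\Gamma\cap T|\le(\phi+2\gamma)x,\tag{10}
$$

reject $\Gamma\setminus T$ with probability $\alpha/(\alpha+4\gamma)$. Otherwise reject nothing. The first condition implies $x\ge\gamma\Lambda/2$, and hence $2/(\gamma^2x)\le\gamma$.

*Feasibility.* Fix $\mathcal N$, $\phi$ and $K\geq\gamma m\pi$. If $|\Gamma\cap\mathcal N|\le(\phi+3\gamma)K$, the FDP is at most $\phi+3\gamma$, because $T\subseteq\mathcal N$.

Otherwise $|\Gamma\cap T|$ is hypergeometric with mean $y\ge(\phi+3\gamma)x$ and variance at most $y$. By Chebyshev's inequality, (10) then has probability at most

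$$
\frac y{\{y-(\phi+2\gamma)x\}^2}\le\frac2{\gamma^2x}\le\gamma.
$$

The expected FDP is therefore at most $\frac\alpha{\alpha+4\gamma}(\mathbb E\phi+4\gamma)\le\alpha$.

*Power.* For a list of numbers in $[0,1]$, the sum of the $K$ largest is $\int_0^1\min\{K,H(t)\}\,dt$, where $H(t)$ counts the entries above $t$. Apply this to the values of $u$ in the real and simulated test samples. Uniformly in $K$, their sums differ by at most $\int_0^1|H-H'|\,dt$, whose mean is at most

$$
2\int_0^1\sqrt{m\,G(u>t)}\,dt\le2\sqrt{m\pi}.
$$

The sum of $u$ over $\Gamma$ is at least the top-$K$ sum of the real test sample. The sum over the simulated rejection set is at most the top-$K$ sum of the simulated sample. Also $\mathbb E\sum_{i\in T}u_i=O(1)$.

For any set of test points chosen without seeing the outlier labels, the number of outliers differs from the sum of $u$ by at most $\sqrt{m\pi}$ in $L^1$. Combining these facts, $\Gamma$ contains at least $(1-\phi)K-\Delta$ outliers, where $\Delta\ge0$ and $\mathbb E\Delta=o(m\pi)$.

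So with probability $1-o(1)$, the true null set $\mathcal N$ satisfies

$$
|\Gamma\cap\mathcal N|\le\phi K+\gamma^2m\pi/2,\qquad|\mathcal N|\ge(1-2\pi)(N+m).
$$

Condition on $(w,\mathcal N,K,\phi)$ with these properties and with $K\ge\gamma m\pi$. Then $|\Gamma\cap T|$ is hypergeometric with mean at most $(\phi+\gamma)x$, for small $\pi$. By Chebyshev's inequality, (10) holds with probability at least $1-\gamma$.

The event $K<\gamma m\pi$ contributes at most $\gamma$ to the normalized power of $\Phi$. Our rule therefore has normalized power at least

$$
\frac\alpha{\alpha+4\gamma}(1-\gamma)\big\{\mathrm{Power}(\Phi)-\gamma-\gamma^2/2\big\}-o(1)\ge\mathrm{Power}(\Phi)-\frac{7\gamma}\alpha-o(1).
$$

Since $7\gamma/\alpha=\eta/2$, the proof is complete. ∎

### A.2 Proof of Theorem 2

Fix $q\in(0,\pi]$. Consider the two-group model with inlier law $P'=(1-q)P+qQ$, outlier law $Q$ and outlier probability $\pi'=(\pi-q)/(1-q)$. Conditioning on the outlier labels shows that the procedure has FDR at most $\alpha$ in this model.

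Give each observation a latent *type*, $P$ or $Q$, according to the component that generated it. Test points have type $Q$ independently with probability $\pi'+(1-\pi')q=\pi$. Given all types and data, a test point of type $P$ is an inlier, and one of type $Q$ is an inlier with probability

$$
g=\frac{(1-\pi')q}\pi=\frac{q(1-\pi)}{\pi(1-q)}\le1.
$$

Hence, given the types, the data and $\mathcal R$, the expected FDP is at least $g\,\mathbf 1\{\mathcal R\ne\varnothing\}$.

With probability $(1-q)^n$, every reference point has type $P$. Conditionally on that event, the data follow the original model. Therefore

$$
\alpha\ge\frac{1-\pi}\pi\,q(1-q)^{n-1}\,\mathbb P_{P,Q}(\mathcal R\ne\varnothing).
$$

Take $q=\min\{\pi,1/n\}$. Since $nq\le1$, we have

$$
(1-q)^{n-1}\ge\exp\{-(n-1)q/(1-q)\}\ge e^{-nq}.
$$

Finally, $\pi e^{nq}/q=\psi(n\pi)$. ∎

### A.3 Proof of Theorem 3

For $I\subseteq[N]$ with $|I|\le M$, define

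$$
G_I=\{I\subseteq F_U\text{ for every }U\in\mathcal U\text{ containing }I\},\qquad X_I=\Big|\bigcup_{U\supseteq I}(F_U\cap U)\setminus I\Big|.
$$

We first show that, for every outcome,

$$
\sum_{|I|\le M}\mathbf 1_{G_I}\,\varphi_{|I|}(X_I)\le1.\tag{11}
$$

Let $W$ be the union of all $I$ for which $G_I$ holds, and let $s=|W|$. Suppose $G_I$ holds and $i\in W\setminus I$. Then $i\in I'$ for some $I'$ for which $G_{I'}$ holds.

Since $|I\cup I'|\le2M$, some $U\in\mathcal U$ contains both sets. For this $U$ we have $i\in F_U\cap U$, so $i$ is counted in $X_I$. Thus $X_I\ge s-|I|$. By monotonicity, the left side of (11) is at most $\sum_{l\le M\wedge s}\binom sl\varphi_l(s-l)$, and (3) gives (11).

Next fix $I$ and $J\subseteq\mathcal H_0$ with $|I|=|J|=l$. Let $\sigma$ exchange $I$ with $n+J$ and fix all other indices. For $U\supseteq I$, this permutation leaves the training list unchanged and reorders the query list. By (1) and the symmetry of $f$,

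$$
(F_U)_{U\supseteq I}\overset d=(\sigma(F_U))_{U\supseteq I}.
$$

Applying $\sigma$ does not change $X_I$, and $X_I\le X$. Hence

$$
\mathbb E\big[\mathbf 1_{G_I}\varphi_l(X_I)\big]=\mathbb E\big[\mathbf 1\{n+J\subseteq F_U\ \forall U\supseteq I\}\,\varphi_l(X_I)\big]\ge\mathbb E\big[\mathbf 1\{J\subseteq S\}\,\varphi_l(X)\big].
$$

The average of $\mathbf 1\{J\subseteq S\}$ over $J$ is $\binom Vl/\binom{m_0}l$. Average over $J$, sum over $I$ with $|I|\le M\wedge m_0$, and apply (11). This proves (4).

Let $\mathcal E$ be the sum inside the expectation in (4). The set $S$ contains $K-V$ outliers, so $m_0\le m-K+V$. Therefore $V/K\le\hat\alpha\,\mathcal E$ whenever $K\ge1$ and $\hat\alpha<\infty$.

Given the data and the runs, $S$ is returned with probability at most $\alpha/\hat\alpha$. Thus $\mathrm{FDR}\le\alpha\,\mathbb E\mathcal E\le\alpha$. ∎

### A.4 Proof of Theorem 4

**Lemma 1.** *With the default $\varphi_l$, if $M\ge2$, $X=0$ and $K\ge1$, then*

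$$
\hat\alpha\le\frac MK+\frac1{\theta\,\psi(\lambda)},\qquad\text{where }\lambda=\frac{(N-M)K}m,\quad\theta=1-\frac1{M!}.
$$

*Proof.* Let $E_M(y)=\sum_{l\le M}y^l/l!$. For $1\le v\le K$, put $y=(N-M)(v-M)_+/m\in[0,\lambda]$. The sum in step 4 of Algorithm 1 is at least $E_M(y)\ge1$, and $v/K\le M/K+y/\lambda$.

A Poisson variable of mean at most one is at least $M$ with probability at most $1/M!$. So $E_M(y)\ge\theta e^y$ for $y\le1$, and $E_{M-1}(1)\ge\theta e$. For $y\ge1$, convexity gives

$$
E_M(y)\ge E_M(1)+(y-1)E_{M-1}(1)\ge\theta ey.
$$

In both cases $y/\{\lambda E_M(y)\}\le1/\{\theta\psi(\lambda)\}$. ∎

**Lemma 2.** *For $a\geq1$, the total variation distance between $\mathrm{Bin}(a,\pi)$ and $\mathrm{Bin}(a+r,\pi)$ is at most $r\pi/\sqrt{a\pi(1-\pi)}$.*

*Proof.* One extra trial moves the law by $\pi$ times its distance from its own unit shift. By unimodality, that distance is its largest atom. A binomial law with variance $\sigma^2$ has characteristic function bounded in modulus by $\exp\{-2\sigma^2\sin^2(t/2)\}$, so Fourier inversion bounds every atom by $1/\sigma$. Sum over the $r$ trials. ∎

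**Common part of the proof.** Let $\tau\le\min\{1/16,\eta/2\}$ be a sufficiently small absolute multiple of $\eta$. Choose $M\ge2$ with $1/M!\le\tau$. The constant $C$ will be large in terms of $\tau$ and $M$. The event

$$
\mathcal K=\{|k-m\pi|\le\tau m\pi\}
$$

then has probability at least $1-\tau$.

If $n\pi\le\tau$, reject everything with probability $\alpha$. This is valid and has power at least $(1-\tau)e^{-\tau}p^*$.

Otherwise put $n'=\min\{n,1/(\alpha\pi)\}>\tau/\pi$. Since $\alpha\psi(1/\alpha)=e$, we have $\alpha\psi(n'\pi)\ge p^*$. Use Algorithm 1 with the default $\varphi_l$ and uniform $\xi$, which is valid by Theorem 3. Write $r=2Mh$ and $L=\binom B{2M}$.

In each part we will choose $B,h,f$ so that $(N-M)\pi\ge n'\pi-\tau$ and

$$
\mathbb P\big(\mathcal K\cap\{X>0\ \text{ or }\ |\mathcal H_1\setminus S|>\tau m\pi\}\big)\le\tau.\tag{12}
$$

This suffices, for the following reason. With probability at least $1-2\tau$, we then have $X=0$ and $K\ge(1-2\tau)m\pi$, and $S$ contains at least a fraction $1-2\tau$ of the outliers.

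The function $\psi$ is increasing, $\psi(\lambda)/\lambda$ is nonincreasing, and $\log\psi$ is 1-Lipschitz. So in Lemma 1, $\psi(\lambda)\ge(1-2\tau)e^{-\tau}\psi(n'\pi)$. Also $M/(\alpha K)\le\tau$ for large $C$. Hence $\hat\alpha/\alpha\le(1+O(\tau))/p^*$, and the power is at least $(1-O(\tau))p^*$, with absolute implied constants.

Both parts use one more observation. Given the outlier labels, the query inliers of a run are i.i.d. By the symmetry of $f$, the set of flagged inliers is uniform given its size. On $\mathcal K$ there are at least $m/2$ query inliers. So for each $U$ and each $b>0$,

$$
\mathbb P\big(\mathcal K,\ F_U\text{ contains at most }b\text{ inliers},\ F_U\cap U\ne\varnothing\big)\le2rb/m.\tag{13}
$$

**Part (a).** Take $h=\lfloor\tau/(2M\pi)\rfloor\ge1$ and $B=\lfloor n'/h\rfloor$. Then

$$
r\pi\le\tau,\qquad2M\le B\le\frac{4M}{\tau\alpha},\qquad(N-M)\pi\ge n'\pi-\tau.
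$$

Put $t=\lceil32\log(2L/\tau)\rceil$. The rule $f$ performs $t$ independent repetitions of the following operation. Shuffle the $m+r$ query points, append the first $r$ to the $n-r$ training points, and run $A$ with the other $m$ as its test sample. The rule flags the points rejected in more than $t/2$ repetitions.

Call a repetition *clean* if the appended points are all inliers. Given the data and labels, on $\mathcal K$, repetitions fail to be clean independently, each with probability at most $rk/m\le2\tau\le1/8$. By Hoeffding's inequality, the probability that $\mathcal K$ holds and some run has more than $t/4$ unclean repetitions is at most $Le^{-t/32}\le\tau/2$.

Given $k$ and cleanliness, the labeled input to $A$ has exactly the two-group law conditioned on $k$. So the probability that some clean repetition makes more than $\varepsilon m\pi$ errors is at most $Lt\varepsilon$.

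On $\mathcal K$ and outside these two events, a point misclassified by a run receives at least $t/4$ wrong votes from clean repetitions. Each run therefore misclassifies at most $4\varepsilon m\pi$ points, and $|\mathcal H_1\setminus S|\le4L\varepsilon m\pi$. By (13), the further probability that $X>0$ is at most $8Lr\pi\varepsilon\le L\varepsilon$.

Thus (12) holds if $\varepsilon\le\tau/(4Lt)$. Since $L\le\{4M/(\tau\alpha)\}^{2M}$, we have $4Lt/\tau\le(2/\alpha)^C$ for large $C$. This also bounds the number $Lt$ of calls.

**Part (b).** Take $B=\lceil2M/\tau\rceil$ and $h=\lfloor n'/B\rfloor$. Now $L$ depends only on $\eta$. For large $C$ we have $h\ge1$, $(N-M)\pi\ge n'\pi-\tau$ and

$$
r\le\tau n'\le m/2,\qquad n-r\ge(1-\tau)n\ge n_0.
$$

The rule $f$ uses the first $n_0$ training points as the reference sample. It shuffles the query list, runs $A$ on the first $m$ entries and on the last $m$, and flags the union of the two outputs.

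Fix one call, and condition on the number $r'\le r$ of held-out reference points in its test sample. That sample has $\mathrm{Bin}(m-r',\pi)$ outliers, in uniformly random positions. By Lemma 2, the labeled input differs from the two-group law in total variation by at most

$$
\frac{2r\pi}{\sqrt{m\pi}}\le\frac2{\alpha\sqrt{m\pi}}\le\frac2{\sqrt C}.
$$

So outside an event of probability $2L(1/C+2/\sqrt C)$, every run flags at most $2\alpha m\pi/C$ inliers and misses at most $2m\pi/C$ outliers. Then $|\mathcal H_1\setminus S|\le2Lm\pi/C$. By (13), the further probability that $\mathcal K$ holds and $X>0$ is at most $4Lr\alpha\pi/C\le L/C$.

For large $C$, (12) holds and the number $2L$ of calls is at most $C$. ∎

### A.5 Proof of Corollary 1

The bound $n_{\rm free}\ge n_{\rm model}$ is immediate. By Theorem 2, power $1-\eta$ requires $\alpha\psi(n\pi)\ge1-2\eta\geq3/4$, once $\pi\le\eta$. Since $e\alpha<3/4$, this forces $n\pi>1$, and hence $e\alpha n\pi\ge1-2\eta$.

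For the upper bound, take a detector with FDR at most $c\alpha$ and power at least $1-c$ throughout $\mathcal M$. By Markov's and Chebyshev's inequalities, the following hold outside an event of probability $3\sqrt c$: its FDP is at most $\sqrt c\,\alpha$, it misses at most $\sqrt c\,k$ outliers, and $k\le2m\pi$.

It then makes at most $4\sqrt c\,\alpha m\pi$ false discoveries and misses at most $2\sqrt c\,m\pi$ outliers. For small $c$, Theorem 4(b) applies throughout $\mathcal M$. Finally, $p^*=1$ when $n\ge1/(e\alpha\pi)$. ∎

### A.6 Proof of Proposition 1

Here $1/(e\alpha\pi)=d\log d$ and $\alpha^2m\pi\to\infty$. The test points are uniform on $[d]$. By Chernoff's bound and a union bound, with probability tending to one every value occurs $(1+o(1))d$ times among them.

*Claim 1.* Let $A$ flag the test points whose value is absent from its reference sample. Take $n_0=\lceil x_0d\log d\rceil$ with $1<x_0<x$. This detector misses no outlier, and it makes a false discovery with probability at most $de^{-n_0/d}\to0$. Apply Theorem 4(b) with $\eta$ tending to zero slowly. The statement for $x<1$ follows from Theorem 2.

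*Claim 2.* By (2), a nonempty rejection set has at least $(e/x-o(1))d$ elements. With high probability, its FDP is then at least $1-x/e-o(1)$. Since $\alpha\to0$, FDR control forces $\mathbb P(\mathcal R\ne\varnothing)\to0$.

*Claim 3.* Choose positive $x_1<1$ and $x_2<e$ with $x<x_1+x_2$. If $n_2\le x_2d\log d$, the argument for Claim 2 applies. Otherwise, for large $d$, the training fold has at most $x_1d\log d$ points. By the coupon collector theorem, the number of values absent from it tends to infinity in probability.

Draw $s$ uniformly. The pool of calibration and test points contains $\mathrm{Bin}(m,1/d)$ copies of $s$, and its other entries are i.i.d. from $P$. By Lemma 2, its unordered law is within $O(\log d/\sqrt d)$ in total variation of that of an i.i.d. uniform sample. Up to this error, it is independent of $s$ and the training fold.

Given the training fold, $s$ is uniform on the absent values. So the probability that $s$ is the unique highest-scoring value tends to zero.

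BH rejects an upper level set of the score. If it rejects $s$ when $s$ is not the unique maximizer, it also rejects every copy of another value. On the event that all counts are $(1+o(1))d$, its FDP is then at least $1/3$. The power averaged over $s$ is therefore at most $3\alpha+o(1)\to0$. ∎
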